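\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}

\title[Distance trees and a gap lemma by contraction]{Distance Trees in Products of Thick Cantor Sets and a Nonlinear Gap Lemma by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of McDonald and Taylor: if two Cantor sets $K_1,K_2\subset\R$ have thicknesses with product greater than $1$, then the edge lengths of the copies of any finite tree in $K_1\times K_2$ fill an open set. The proof iterates one inequality, read off from the definition of thickness, and sums a geometric series. It needs neither the Newhouse gap lemma nor any estimate for the thickness of a subset or an image of a Cantor set. The same argument identifies explicit interior points, and applies to general distance functions and to the middle thirds Cantor set.
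\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Steinhaus \cite{Steinhaus}, the distances between points of a set of positive Lebesgue measure fill an interval. Much work has gone into deciding which null sets share this property, and into the corresponding question for configurations of more than two points. The configurations considered here are trees.

\begin{defn}[Trees]
A \textbf{tree} is a connected graph without cycles. We number the vertices of a finite tree $1,\dots,k+1$ in order of non-decreasing graph distance from a chosen root. Each vertex $j\geq2$ then has exactly one neighbor $\pi(j)<j$, its \textbf{parent}, and the edges are the $k$ pairs $\{\pi(j),j\}$.
\end{defn}

\begin{defn}[Tree distance sets]
For a finite tree $T$ and a set $E\subset\R^d$, put
\[
\Delta_T(E)=\left\{\big(|x^{\pi(j)}-x^j|\big)_{j=2}^{k+1}:\ x^1,\dots,x^{k+1}\in E\text{ distinct}\right\}\subset\R^k.
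\]
\end{defn}

A different numbering only permutes the coordinates. When $T$ is a single edge, $\Delta_T(E)$ is the set of non-zero distances in $E$, the subject of Falconer's problem \cite{Fal}. Mattila and Sj\"olin \cite{MS} showed that this set contains an interval if $E$ is compact and $\dim_{\rm H}(E)>\frac{d+1}{2}$. Under the same hypothesis, non-empty interior was obtained for chains by Bennett, Iosevich and Taylor \cite{BIT}, and for all trees by Iosevich and Taylor \cite{IT}. For product sets in the plane, the hypothesis on dimension can be traded for one on Newhouse thickness.

\begin{defn}[Cantor sets and thickness]\label{thickness}
A \textbf{Cantor set} is a non-empty, compact, perfect, totally disconnected set $K\subset\R$. Its \textbf{gaps} are the components of $\R\setminus K$, including the two unbounded ones. Let $u$ be an endpoint of a bounded gap $G$. The \textbf{bridge} $B(u)$ is the interval which starts at $u$, runs away from $G$, and stops on reaching the first gap of length at least $|G|$. The \textbf{thickness} of $K$ is
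\[
\tau(K)=\inf_{G,u}\frac{|B(u)|}{|G|}.
\]
\end{defn}

\begin{defn}[Two-sided points and skeletons]
A point of $K$ is \textbf{two-sided} if it is not an endpoint of a gap, or equivalently if $K$ accumulates at it from both sides. A \textbf{skeleton} in $K_1\times K_2$ is a list of distinct points $p^1,\dots,p^{k+1}\in K_1\times K_2$ whose first coordinates are two-sided points of $K_1$.
\end{defn}

Two-sided points are dense in $K$, since there are countably many gaps while every non-empty relatively open subset of $K$ is uncountable.

\subsection{\textit{Main results}}

Simon and Taylor \cite{ST} proved that pinned distance sets of $K_1\times K_2$ contain intervals when $\tau(K_1)\tau(K_2)>1$. McDonald and Taylor \cite[Theorem 1.8]{MT} extended this to trees. Their theorem is the first assertion below, and our purpose is to give a simpler proof of it. The second assertion is what the proof yields.

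\begin{thm}[Interior of tree distance sets]\label{main}
Let $K_1,K_2$ be Cantor sets with $\tau(K_1)\tau(K_2)>1$, and let $T$ be a finite tree. Then $\Delta_T(K_1\times K_2)$ has non-empty interior. More precisely, if $p^1,\dots,p^{k+1}$ is a skeleton in which adjacent points differ in both coordinates, then $\big(|p^{\pi(j)}-p^j|\big)_{j=2}^{k+1}$ is an interior point.
\end{thm}

The middle thirds Cantor set $C_{1/3}$ has thickness exactly $1$, and in \cite{MT} it receives its own intersection lemma and its own pin wiggling argument. Here one changed estimate is enough to recover \cite[Theorem 1.11]{MT}.

\begin{thm}[Trees in the middle thirds Cantor set]\label{thirds}
The set $\Delta_T(C_{1/3}\times C_{1/3})$ has non-empty interior for every finite tree $T$.
\end{thm}

\subsection{\textit{General distance trees}}

Very little about the Euclidean distance is used. Given $\phi:\R^2\times\R^2\to\R$, define $\Delta_{(T,\phi)}(E)$ in the same way as $\Delta_T(E)$, with $\phi(x^{\pi(j)},x^j)$ in place of $|x^{\pi(j)}-x^j|$.

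\begin{defn}[Derivative condition]
The function $\phi(x,y)$ satisfies the \textbf{derivative condition} at $(q,p)$ if it is $C^1$ near $(q,p)$ and neither $\partial\phi/\partial y_1$ nor $\partial\phi/\partial y_2$ vanishes at $(q,p)$.
\end{defn}

\begin{thm}[General distance functions]\label{general}
Let $E=K_1\times K_2$, where $K_1,K_2$ are Cantor sets with $\tau(K_1)\tau(K_2)>1$.
\begin{enumerate}[(i)]
\item If the derivative condition holds at some $(q,p)\in\R^2\times E$, then $\bigcap_{x\in S}\phi(x,E)$ has non-empty interior for some neighborhood $S$ of $q$.
\item If it holds at each pair $(p^{\pi(j)},p^j)$ of a skeleton, then $\big(\phi(p^{\pi(j)},p^j)\big)_{j=2}^{k+1}$ is an interior point of $\Delta_{(T,\phi)}(E)$.
\end{enumerate}
\end{thm}

\begin{note}
Part (i) is the robust nonlinear gap lemma of \cite[Lemma 3.6]{MT}, where the derivative condition is imposed on a product $A\times B$ of open sets meeting $E$. In that setting, part (ii) applies to every tree as soon as $A\cap B$ meets $E$. Some assumption of this kind is needed: if $A$ and $B$ are disjoint and $\phi=0$ off $A\times B$, then one of $\phi(x^1,x^2)$ and $\phi(x^2,x^3)$ is always zero.
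\end{note}

\subsection{\textit{Method of proof}}

As in \cite{ST,MT}, we write an arc of a circle as the graph of a function $g$ and look for $z\in K_1$ with $g(z)\in K_2$. The established way to find $z$ has four steps.
\begin{enumerate}[(1)]
\item Cut out small pieces of the Cantor sets without losing thickness (see \cite[Lemma 3.2]{MT2}).
\item Introduce an auxiliary $\eps$-thickness and check that it tends to the thickness \cite[Proposition 3.3]{MT}.
\item Use it to bound the thickness of the image of a piece under $g$ \cite[Lemma 3.4]{MT}.
\item Arrange that the resulting sets are linked, and apply the Newhouse gap lemma \cite{New,PT}.
\end{enumerate}
This route is also taken in the later papers \cite{MT2,MN}, and the argument of \cite{MT} is adapted to higher dimensions in \cite{BP}. Jiang \cite{Jiang} gives a different nonlinear thickness theorem, with conditions under which the whole image of a product is an interval. Jung and Taylor \cite{JT} obtain trees without the gap lemma, but their second factor is constructed from the first, so their result does not cover a given pair $K_1,K_2$.

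We replace all four steps, including the proof of the gap lemma, by one observation (Lemma \ref{step}). If a short interval $L$ meets $K$, then an endpoint of $L$ lies between two points of $K$ at most $|L|/\tau(K)$ apart. Geometrically, suppose that a horizontal segment of length $h$, with both ends in $K_1\times K_2$, crosses the circle at a place where the absolute slope is about $s$. The observation yields a vertical segment of the same kind, of length at most about $sh/\tau(K_2)$, and then a horizontal one of length at most about
\[
\frac{1}{s\,\tau(K_1)}\cdot\frac{s\,h}{\tau(K_2)}=\frac{h}{\tau(K_1)\tau(K_2)}.
\]
So the segments shrink geometrically to a point of $K_1\times K_2$ on the circle. This point is within $O(h)$ of the first segment, which makes it unnecessary to cut the Cantor sets into pieces. Moreover, a segment with one end strictly inside the circle and the other strictly outside crosses all nearby circles too, so the center and radius may be perturbed.

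Several ideas are borrowed. Alternating between the gaps of two sets is the idea of the classical proof of the gap lemma (see \cite{PT,Yav}). It is carried out with a nonlinear map in the special case of $C_{1/3}$ in \cite{ST} and \cite[Lemma 3.7]{MT}, from which we also take the slope range $(1,3)$ used for that set. Building trees by wiggling the pins of a skeleton is the strategy of \cite{MT}, and two-sided first coordinates appear in the ``special points'' of \cite{MT2}. What we add is to run the alternation as a contraction on the original sets, so that it absorbs the nonlinearity and locates the intersection at the same time.

The complete proof of Theorem \ref{main} consists of Sections \ref{trees}, \ref{contraction} and \ref{mainproof}.

\section{From Pin Wiggling to Trees}\label{trees}

Fix $E\subset\R^2$ and $\phi:\R^2\times\R^2\to\R$. We use a local form of pin wiggling, and the corresponding variant of \cite[Theorem 2.1]{MT}.

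\begin{defn}[Stable pairs]\label{stable}
A pair $(q,p)\in\R^2\times E$ is \textbf{stable} if for every $\eps>0$ there is $\eta>0$ with the following property: whenever $|x-q|<\eta$ and $|t-\phi(q,p)|<\eta$, some $y\in E$ satisfies $|y-p|<\eps$ and $\phi(x,y)=t$.
\end{defn}

\begin{lem}[Tree building]\label{build}
Let $T$ be a finite tree, and let $p^1,\dots,p^{k+1}\in E$ be distinct points such that each pair $(p^{\pi(j)},p^j)$ is stable. Put $r_j=\phi(p^{\pi(j)},p^j)$. Then $(r_j)_{j=2}^{k+1}$ is an interior point of $\Delta_{(T,\phi)}(E)$.
\end{lem}

\begin{proof}
Let $\eps_{k+1}=\frac12\min_{i\neq j}|p^i-p^j|$. For $j=k+1,\dots,2$ in turn, choose $\eps_{j-1}\in(0,\eps_j]$ to serve as $\eta$ in Definition \ref{stable} for the pair $(p^{\pi(j)},p^j)$ and $\eps=\eps_j$.

Suppose $|t_j-r_j|<\eps_1$ for all $j$. Starting with $x^1=p^1$, we choose points $x^j\in E$ with $|x^j-p^j|<\eps_j$ in increasing order of $j$. At stage $j$, the point $x^{\pi(j)}$ is within $\eps_{\pi(j)}\leq\eps_{j-1}$ of $p^{\pi(j)}$, so stability provides such an $x^j$ with $\phi(x^{\pi(j)},x^j)=t_j$. The points $x^j$ are distinct by the choice of $\eps_{k+1}$. Hence $(t_j)_{j=2}^{k+1}\in\Delta_{(T,\phi)}(E)$.
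\end{proof}

\section{Pin Wiggling Lemmas by Contraction}

\subsection{\textit{A local nonlinear gap lemma}}\label{contraction}

Compact intervals are allowed to be single points. A \textbf{$K$-interval} is a compact interval whose endpoints belong to $K$. The next lemma is the only place where Definition \ref{thickness} is used to estimate a length.

\begin{lem}[Trapping an endpoint]\label{step}
Let $K$ be a Cantor set with $\tau(K)>0$, and let $L$ be a compact interval which meets $K$ and has $|L|<\diam K$. Then some endpoint of $L$ lies in a $K$-interval of length at most $|L|/\tau(K)$. This $K$-interval can be taken to be a point or the closure of a gap.
\end{lem}

\begin{proof}
If an endpoint of $L$ belongs to $K$, take that point. Otherwise the endpoints lie in gaps $G$ and $H$, named so that $|G|\leq|H|$. These gaps are different because $L$ meets $K$. They are not both unbounded because $|L|<\diam K$, so $G$ is bounded. The bridge which leaves $G$ in the direction of $H$ stops at $H$ at the latest, and is therefore contained in $L$. Thus $\tau(K)|G|\leq|L|$, and we take $\overline G$.
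\end{proof}

From now on we write $\tau_j=\tau(K_j)$.

\begin{lem}[Local nonlinear gap lemma]\label{local}
Let $K_1,K_2$ be Cantor sets, and let $0<m\leq M$ satisfy $M/m<\tau_1\tau_2$. There are constants $\delta>0$ and $C\geq1$, depending only on $K_1,K_2,m,M$, with the following property. Suppose $g:\R\to\R$ is $C^1$ with $m\leq|g'|\leq M$, and $I$ is a $K_1$-interval such that $|I|<\delta$ and $g(I)$ meets $K_2$. Then there is $z\in K_1$ with $g(z)\in K_2$, at distance at most $C|I|$ from every point of $I$.
\end{lem}

\begin{proof}
Put
\[
\theta=\frac{M}{m\tau_1\tau_2}<1,\qquad
\delta=\min\left(\frac{\diam K_1}{\tau_1},\frac{\diam K_2}{M}\right),\qquad
C=\frac{1+\tau_1}{1-\theta}.
\]
Note that $g$ is a monotone bijection of $\R$. Starting from $I_0=I$, we construct $K_1$-intervals $I_n$ such that $|I_n|\leq\theta^n|I|$ and $g(I_n)$ meets $K_2$.

Given $I_n$, we have $|g(I_n)|\leq M|I_n|<\diam K_2$. By Lemma \ref{step}, an endpoint of $g(I_n)$ lies in a $K_2$-interval $J_n$ with $|J_n|\leq M|I_n|/\tau_2$. The interval $L_n=g^{-1}(J_n)$ contains an endpoint of $I_n$, so it meets $K_1$, and
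\[
|L_n|\leq|J_n|/m\leq\theta\tau_1|I_n|<\diam K_1.
\]
By Lemma \ref{step} again, an endpoint of $L_n$ lies in a $K_1$-interval $I_{n+1}$ with
\[
|I_{n+1}|\leq|L_n|/\tau_1\leq\theta|I_n|.
\]
Then $g(I_{n+1})$ contains an endpoint of $J_n$, so it meets $K_2$, as required.

Each interval in the list $I_0,L_0,I_1,L_1,\dots$ meets the next (Figure \ref{chain}), and the lengths add up to at most $\sum_{n\geq0}(1+\tau_1)\theta^n|I|=C|I|$. The intervals therefore converge to a point $z$ at distance at most $C|I|$ from every point of $I$. The endpoints of $I_n$ lie in $K_1$, and those of $L_n$ lie in $g^{-1}(K_2)$. Both sets are closed, so both contain $z$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \a/\b/\n in {0/5/0, 6/8.2/1, 8.7/9.5/2}{
  \draw[very thick,blue] (\a,0.7)--(\b,0.7) node[midway,above] {$I_{\n}$};
  \fill[blue] (\a,0.7) circle (0.07);
  \fill[blue] (\b,0.7) circle (0.07);
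}
\foreach \a/\b/\n in {3.5/7/0, 7.7/9/1}{
  \draw[very thick,red] (\a,0)--(\b,0) node[midway,below] {$L_{\n}$};
  \fill[red] (\a,0) circle (0.07);
  \fill[red] (\b,0) circle (0.07);
}
\foreach \a in {5,7,8.2,9}{\draw[dashed] (\a,0)--(\a,0.7);}
\node at (10.1,0.35) {$\cdots$};
\end{tikzpicture}
\caption{Upper endpoints lie in $K_1$, lower endpoints in $g^{-1}(K_2)$}
\label{chain}
\end{figure}

\subsection{\textit{Proof of Theorem \ref{main}}}\label{mainproof}

Here $E=K_1\times K_2$ and $\phi(x,y)=|x-y|$.

\begin{lem}[Pin wiggling for distances]\label{pin}
Suppose $\tau_1\tau_2>1$. Let $p\in E$ have a two-sided first coordinate, and let $q\in\R^2$ differ from $p$ in both coordinates. Then $(q,p)$ is stable.
\end{lem}

\begin{proof}
Let $r=|p-q|$ and
\[
g_{x,t}(z)=x_2\pm\sqrt{t^2-(z-x_1)^2},
\]
where the sign is that of $p_2-q_2$. For $(x,t,z)$ near $(q,r,p_1)$, both $g_{x,t}(z)$ and $g'_{x,t}(z)$ are defined and jointly continuous, and
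\begin{equation}\label{graph}
\phi\big(x,(z,g_{x,t}(z))\big)=t,\qquad g_{q,r}(p_1)=p_2,\qquad g'_{q,r}(p_1)\neq0.
\end{equation}
Indeed, $g'_{q,r}(p_1)=-(p_1-q_1)/(p_2-q_2)$.

Choose $0<m<|g'_{q,r}(p_1)|<M$ with $M/m<\tau_1\tau_2$, and take $\delta,C$ from Lemma \ref{local}. Let $\eps>0$. By continuity, there are an interval $W=[p_1-\rho,p_1+\rho]$ with $\rho>0$ and a neighborhood $N$ of $(q,r)$ such that
\[
m\leq|g'_{x,t}(z)|\leq M\quad\text{and}\quad|(z,g_{x,t}(z))-p|<\eps
\qquad\text{for } z\in W,\ (x,t)\in N.
\]
Outside $W$, redefine $g_{x,t}$ to follow its tangent lines at the endpoints of $W$. The derivative bounds then hold on all of $\R$.

Since $p_1$ is two-sided, there are $a,b\in K_1$ with $a<p_1<b$ and $b-a<\min(\delta,\rho/C)$. In particular $a,b\in W$. By monotonicity, $p_2$ lies strictly between $g_{q,r}(a)$ and $g_{q,r}(b)$. After shrinking $N$, it lies between $g_{x,t}(a)$ and $g_{x,t}(b)$ for all $(x,t)\in N$. For these parameters $g_{x,t}([a,b])$ meets $K_2$, so Lemma \ref{local} gives $z\in K_1$ with $g_{x,t}(z)\in K_2$ and $|z-p_1|\leq C(b-a)<\rho$. As $z\in W$, the point $y=(z,g_{x,t}(z))\in E$ satisfies $\phi(x,y)=t$ and $|y-p|<\eps$.
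\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second assertion follows from Lemmas \ref{pin} and \ref{build}. For the first, apply it to the skeleton $p^j=(a_j,b_j)$, where $a_1,\dots,a_{k+1}$ are distinct two-sided points of $K_1$ and $b_1,\dots,b_{k+1}$ are distinct points of $K_2$.
\end{proof}

\subsection{\textit{Proof of Theorem \ref{general}}}

Suppose that the derivative condition holds at $(q,p)$, where $p\in E$ has a two-sided first coordinate, and let $r=\phi(q,p)$. Since $\partial\phi/\partial y_2\neq0$, the implicit function theorem gives a function $g_{x,t}(z)$, of class $C^1$ in $(x,t,z)$ near $(q,r,p_1)$, which satisfies the first two parts of \eqref{graph}. The third part holds because
\[
g'_{q,r}(p_1)=-\frac{\partial\phi/\partial y_1}{\partial\phi/\partial y_2}(q,p).
\]
The last two paragraphs of the proof of Lemma \ref{pin} use nothing else about $\phi$, so $(q,p)$ is stable.

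Part (ii) now follows from Lemma \ref{build}. In part (i) we may assume that $p_1$ is two-sided, because the derivative condition is open and two-sided points are dense. Stability then gives $\eta>0$ such that $(r-\eta,r+\eta)\subset\phi(x,E)$ whenever $|x-q|<\eta$. \qed

\subsection{\textit{Proof of Theorem \ref{thirds}}}

Let $K_1=K_2=C_{1/3}$, so that $\tau_1=\tau_2=1$. The contraction now comes from rounding down, since every interval supplied by Lemma \ref{step} has length zero or an integer power of $3$.

We claim that the conclusion of Lemma \ref{local} holds whenever $1<m\leq M<3$, with $\delta=1/3$ and $C=9$. There is nothing to prove if $I$ is a point. Otherwise, let $\ell\leq1/3$ be the least integer power of $3$ with $|I|\leq\ell$, and construct $J_n,L_n,I_{n+1}$ as before. If $|I_n|\leq3^{-n}\ell$, then
\begin{align*}
|J_n|&\leq|g(I_n)|<3^{1-n}\ell, &&\text{so}\quad |J_n|\leq3^{-n}\ell,\\
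|I_{n+1}|&\leq|L_n|\leq|J_n|/m<3^{-n}\ell, &&\text{so}\quad |I_{n+1}|\leq3^{-n-1}\ell.
\end{align*}
In particular $g(I_n)$ and $L_n$ are shorter than $\diam C_{1/3}=1$, so Lemma \ref{step} applies at every stage. The lengths of the $I_n$ and $L_n$ add up to at most $3\ell<9|I|$, and the claim follows as in Lemma \ref{local}.

With the claim in place of Lemma \ref{local}, the proof of Lemma \ref{pin} shows that $(q,p)$ is stable whenever $p_1$ is two-sided and
\[
1<\frac{|p_1-q_1|}{|p_2-q_2|}<3.
\]
This ratio equals $2$ for any two of the points $(2\cdot3^{-j},3^{-j})\in C_{1/3}\times C_{1/3}$, $1\leq j\leq k+1$. Moving their first coordinates to sufficiently close two-sided points gives a skeleton in which every pair is stable, and Lemma \ref{build} completes the proof. \qed

\end{document}
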